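\documentclass[reqno]{llncs}

\usepackage{times,amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\Nul}{\mathsf{N}}
\newcommand{\Cl}{\mathsf{C}}
\newcommand{\Le}{\mathsf{Le}}
\newcommand{\Lt}{\mathsf{Lt}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Goal}{\mathsf{Goal}}

\begin{document}

\title{The complexity of rational subset and submonoid membership in wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $H$ be a non-trivial finitely generated group and $V$ a finitely generated
virtually free group that is not virtually cyclic. It is shown that membership
in rational subsets and in finitely generated submonoids of $H\wr V$ is
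$\EXPTIME$-complete if $H$ is finite, and undecidable if $H$ is infinite.
Moreover, rational subset membership is shown to be $\PSPACE$-complete for the
lamplighter groups $H\wr\Z$ with $H$ finite and non-trivial.
\end{abstract}

\section{Introduction}

Membership problems are among the oldest algorithmic problems for groups. In the
classical version one asks whether a given element belongs to a given finitely
generated subgroup. Replacing subgroups by submonoids gives the \emph{submonoid
membership problem}, and replacing them by the subsets accepted by finite
automata gives the \emph{rational subset membership problem}. The latter is the
reachability problem for automata that use the group as their storage. For free
groups it is solved in polynomial time by the procedure of Benois~\cite{Ben69}.
We refer to~\cite{Loh24} for a survey.

Wreath products lie on both sides of the border of decidability. Lohrey and
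Steinberg~\cite{LS11} showed that rational subset membership is undecidable in
$H\wr\Z^2$ for every non-trivial $H$. Lohrey, Steinberg and
Zetzsche~\cite{LSZ15} proved that it is decidable in $H\wr V$ for $H$ finite and
$V$ virtually free, whereas $\Z\wr\Z$ has an undecidable submonoid membership
problem. More recently, Dong obtained decidability of submonoid membership in
$\Z_p\wr\Z^d$ for $p$ prime~\cite{Don24} and of subgroup membership in
$H\wr\Z^d$ for $H$ finite~\cite{Don26}. Bodart and Dong~\cite{BD26} used the
algorithm of~\cite{LSZ15} to solve membership problems in the lampshuffler group
of $\Z$.

Two questions about virtually free groups $V$ were left open in~\cite{LSZ15}.
The first is the complexity of the decidable case. The algorithm terminates by a
well-quasi-order argument, and the authors ask whether the problem is primitive
recursive even for the lamplighter group $\Z_2\wr\Z$. The second is whether
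finiteness of $H$ is necessary. The result on $\Z\wr\Z$ excludes elements of
infinite order, but says nothing about infinite torsion groups. To our
knowledge, both questions have remained open.

In this paper, we answer the first question completely, and the second one
whenever $V$ is not virtually cyclic. Let $H$ and $V$ be fixed finitely
generated groups, where $H$ is non-trivial and $V$ is virtually free.
\begin{enumerate}[label=(\roman*)]
\item If $H$ is finite and $V$ is not virtually cyclic, then the rational subset
membership problem and the submonoid membership problem for $H\wr V$ are
$\EXPTIME$-complete.
\item If $H$ is finite and $V$ is infinite and virtually cyclic, then the rational
subset membership problem for $H\wr V$ is $\PSPACE$-complete.
\item If $H$ is infinite and $V$ is not virtually cyclic, then both problems are
undecidable for $H\wr V$.
\end{enumerate}
Statement (iii) covers, for instance, the Grigorchuk group, the Tarski monsters
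and the infinite free Burnside groups of finite rank. For finite $H$ we also
show that rational subsets of $H\wr V$ can be described by tree automata, so that
inclusion and equality of rational subsets are decidable.

For the upper bounds we split a run into a path that visits each position only a
few times, and closed walks. Cadilhac, Chistikov and Zetzsche~\cite{CCZ20} used a
decomposition of this kind to prove that rational subsets of the
Baumslag--Solitar groups $\mathrm{BS}(1,q)$ are regular and have a
$\PSPACE$-complete membership problem. In their setting the effects of closed
walks commute, and positions lie on a line. In ours, the effects form a subgroup
of a restricted power of $H$ that is indexed by a tree. We describe it by the state
groups of Forney and Trott~\cite{FT93} from coding theory. The obvious bound on
their size is doubly exponential. The main step is to show that they are only
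singly exponential: up to a nilpotent quotient of bounded class, the two sides of
an edge interact through polynomially many positions.

For the lower bounds we show that an automaton over $H\wr F_2$, where $F_2$ is
free of rank two, can evaluate Horn programs over $H$. Statement (iii) then
follows from a result that may be of independent interest: Horn programs over
\emph{any} infinite finitely generated torsion group simulate 2-counter machines.
Two difficulties have to be overcome. The powers of an element cannot serve as an
unbounded counter, and a Horn program cannot test that an element is non-trivial.

\section{Rational subsets of groups}

Let $G$ be a finitely generated group. Its elements are given as words over a
fixed finite generating set. An \emph{automaton over $G$} is a tuple
$A=(Q,E,q_0,q_f)$ with a finite set $Q$ of states, a finite set
$E\subseteq Q\times G\times Q$ of transitions, and $q_0,q_f\in Q$. It accepts the
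set $L(A)$ of all products of labels along paths from $q_0$ to $q_f$. Sets of the
form $L(A)$ are called \emph{rational}. They include the finitely generated
submonoids $\{g_1,\ldots,g_m\}^*$.

The \emph{rational subset membership problem} for $G$ asks, given $A$ and $g$,
whether $g\in L(A)$. By appending a transition labeled $g^{-1}$ we may always
assume $g=1$. The \emph{submonoid membership problem} asks, given
$g,g_1,\ldots,g_m$, whether $g\in\{g_1,\ldots,g_m\}^*$. Hardness refers to
polynomial time many-one reductions.

The following fact is well known, see e.g.~\cite{KSS07}.

\begin{lemma}\label{lem:index}
Let $G_0$ be a subgroup of finite index in $G$. From an automaton $A$ over $G$
one can compute in polynomial time an automaton over $G_0$ for $L(A)\cap G_0$.
\end{lemma}
\begin{proof}
We may assume that all labels are generators or $1$. Fix a set of representatives,
containing $1$, for the right cosets of $G_0$, and store a representative in the
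state. A transition $(p,x,q)$ yields the transitions
$((p,t),txt'^{-1},(q,t'))$ with $txt'^{-1}\in G_0$. \qed
\end{proof}

\section{Wreath products}

For groups $H$ and $G$, let $H^{(G)}$ be the group of all maps $f\colon G\to H$
whose support $\supp(f)=\{v\mid f(v)\neq1\}$ is finite. The wreath product
$H\wr G$ is the semidirect product $H^{(G)}\rtimes G$, where
$(gf)(v)=f(g^{-1}v)$. We regard $G$ as a subgroup of $H\wr G$, and identify $H$
with the maps supported in $\{1\}$. The second component of $(f,g)$ is called the
\emph{cursor}. Right multiplication by an element of $G$ moves the cursor, and
right multiplication by $h\in H$ multiplies the value under the cursor by $h$.

If $G_0\le G$ and $g_1,\ldots,g_m$ lie in distinct right cosets of $G_0$, then
$G_0$ and the groups $g_iHg_i^{-1}$ generate a copy of $H^m\wr G_0$. This copy has
finite index if the $g_i$ represent all cosets; see~\cite{LSZ15}. Let $a,b$
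generate $F_2$. Taking $g_i=a^i$, and for $G_0$ either $\langle a^m\rangle$ or
$\langle a^jba^{-j}\mid 1\le j\le r\rangle$, we obtain embeddings
\begin{equation}\label{eq:embed}
H^m\wr\Z\le H\wr\Z\qquad\text{and}\qquad H^m\wr F_r\le H\wr F_2
\end{equation}
that send generators to words of length $O(m+r)$.

The next proposition adapts a construction of Lohrey and Steinberg~\cite{LS08}
for free products.

\begin{proposition}\label{prop:submonoid}
For every finitely generated group $H$, the rational subset membership problem
for $H\wr F_2$ reduces in polynomial time to the submonoid membership problem for
$H\wr F_2$.
\end{proposition}
\begin{proof}
Let $A=(Q,E,q_0,q_f)$ be an automaton over $H\wr F_2$, and let $F'$ be free on
$\{a,b\}\cup Q$. By \eqref{eq:embed} it suffices to show that in $H\wr F'$,
\[ 1\in L(A)\iff q_0q_f^{-1}\in\{pgr^{-1}\mid (p,g,r)\in E\}^*. \]
If $1\in L(A)$, then the product along an accepting path telescopes. Conversely,
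suppose that
\[ q_0^{-1}\,(p_1g_1r_1^{-1})\cdots(p_mg_mr_m^{-1})\,q_f=1 \]
with $(p_i,g_i,r_i)\in E$. Follow the cursor along this product, and call $i$
\emph{inner} if the cursor is in $F_2$ just before $g_i$ is applied. The cursor
leaves $F_2$ by the first letter $q_0^{-1}$ and by the letters $r_i^{-1}$ with $i$
inner. The Cayley graph of $F'$ is a tree, so the cursor can return only along
the edge by which it left. Hence it returns to the same vertex by reading the
same state as a positive letter. This letter is $p_j$ for the next inner index
$j$, or else the final $q_f$. So the inner transitions form a path from $q_0$ to
$q_f$. Only their labels change the values on $F_2$ or move the cursor inside
$F_2$. Thus the product of their labels is $1$. \qed
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section, $H$ is a finite group, $F$ is a free group with a finite basis
$X$, $D=X\cup X^{-1}$ is the set of \emph{directions}, and $K=H^{(F)}$. Constants in
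$O$-terms may depend on $H$ and $F$.

We view $F$ as a tree with root $1$ and edges $\{v,vd\}$ for $d\in D$. Left
multiplication is a free action on the vertices and on the edges. We write
$B_r(v)$ for the ball of radius $r$ around $v$, and $T_v$ for the set consisting of
$v$ and its descendants. A \emph{subtree} is a non-empty connected set of
vertices. Removing an edge splits $F$ into the two \emph{sides} of that edge.

Fix an automaton $A=(Q,E,q_0,q_f)$ over $H\wr F$. We may assume that its labels
are in $H\cup D$.

\subsection{Walks and loop groups}

A \emph{configuration} is a pair $(q,v)\in Q\times F$; it lies \emph{over} $v$.
For every $v\in F$, a transition $(p,h,q)$ with $h\in H$ yields an \emph{arc} from
$(p,v)$ to $(q,v)$. Its \emph{effect} is the element of $K$ with value $h$ at $v$
and $1$ elsewhere. A transition $(p,d,q)$ with $d\in D$ yields an arc from $(p,v)$
to $(q,vd)$ with effect $1$. The effect $[\gamma]$ of a walk $\gamma$ is the
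product of the effects of its arcs. Thus $(f,g)\in L(A)$ if and only if some walk
from $(q_0,1)$ to $(q_f,g)$ has effect $f$.

The strongly connected components of this graph are simply called
\emph{components}. The \emph{shadow} of a component is the subtree over which its
configurations lie. Every vertex is in at most $|Q|$ shadows.

Call a transition \emph{reversible} if its arcs lie inside components. By
translation, this holds for all of its arcs or for none. It is an instance of
rational subset membership in $F$, and so can be tested in polynomial
time~\cite{Ben69}. If $\alpha$ is an arc and $\alpha\gamma$ is a closed walk, then
$\gamma(\alpha\gamma)^{|H|-1}$ has effect $[\alpha]^{-1}$. We may therefore add
$(q,g^{-1},p)$ for each reversible transition $(p,g,q)$ without changing $L(A)$ or
the components. From now on, every walk $\gamma$ inside a component has a reverse
$\gamma^{-1}$ with effect $[\gamma]^{-1}$. We put
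\[ n=|Q|+|E|\qquad\text{and}\qquad\rho=|D|\cdot|Q|. \]

For a configuration $c$ over $v$, the effects of the closed walks at $c$ form a
subgroup $\Lambda_c\le K$, the \emph{loop group} of $c$. The closed walks that stay
over $B_r(v)$ give a finite subgroup $\Lambda_c^r$.

\begin{lemma}\label{lem:decomp}
Every walk has the same endpoints and effect as a walk that arises from a path
without repeated configurations by inserting closed walks, at most one in each
component.
\end{lemma}
\begin{proof}
The part of the walk in a given component is a single subwalk $\gamma$. Choose a
path $\pi$ without repetitions that has the same endpoints as $\gamma$, and replace
$\gamma$ by $(\gamma\pi^{-1})\pi$. \qed
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $Y$ be a subtree and $\gamma$ a walk inside a component whose endpoints lie
over $Y$. Each maximal subwalk of $\gamma$ outside $Y$ can be replaced by a walk
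with the same endpoints that stays outside $Y$ and within distance $\rho$ of the
vertex at which $Y$ was left. This does not change the effect on $Y$.
\end{lemma}
\begin{proof}
For $d\in D$ and $r\ge1$, write $p\sim_{d,r}q$ if $(p,d)$ and $(q,d)$ are joined by
a walk inside a component that stays over $T_d\cap B_r(1)$. These are equivalence
relations on $Q$, and they grow with $r$. A walk over $T_d\cap B_{r+1}(1)$ consists
of arcs over $d$ and of visits to the sets $d(T_{d'}\cap B_r(1))$ with
$d'\ne d^{-1}$. Hence the tuple $(\sim_{d,r})_{d\in D}$ determines
$(\sim_{d,r+1})_{d\in D}$, by a rule that is independent of $r$. Altogether there
are at most $\rho$ classes, so the tuple is constant for $r\ge\rho$. The lemma
follows, since a maximal subwalk outside $Y$ lies over a set $vT_d$ that is
disjoint from $Y$, and begins and ends over $vd$. \qed
\end{proof}

\subsection{State groups}

Let $M\le K$. For $Y\subseteq F$, let $M[Y]$ be the normal subgroup of all elements
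of $M$ that are supported in $Y$. Following~\cite{FT93}, the \emph{state group} of
$M$ at an edge $e$ with sides $Y$ and $Y'$ is
\[ \Sigma_e(M)=M/M[Y]M[Y']. \]
If $f|_Y$ denotes the map that agrees with $f$ on $Y$ and is $1$ elsewhere, then
\begin{equation}\label{eq:split}
f\in M\text{ is trivial in }\Sigma_e(M)\iff f|_Y\in M.
\end{equation}

For $u\in F$, let $M_{(u)}=\{f\in M\mid f(u)=1\}$. This is a normal subgroup of
index at most $|H|$. We call two vertices $u,u'$ \emph{linked in $M$} if
$M_{(u)}M_{(u')}\ne M$. This depends only on the restriction of $M$ to $\{u,u'\}$.

The next lemma uses commutators to shrink supports, a familiar device in the
theory of subdirect products. Let $\kappa$ be the largest nilpotency class of a
Sylow subgroup of $H$.

\begin{lemma}\label{lem:chief}
Let $W\le K$ be finite, and let $e$ be an edge such that $\Sigma_e(W)$ is generated
by $n$ elements. Let $Z$ be the set of all vertices that are linked in $W$ with a
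vertex on the other side of $e$. Then
$|\Sigma_e(W)|\le|H|^{|Z|+n+n^2+\cdots+n^\kappa}$.
\end{lemma}
\begin{proof}
Let $Y,Y'$ be the sides of $e$ and put $M=W[Y]\,W[Y']\,W[Z]$. We claim that $W/M$
is nilpotent.

Let $P/P'$ be a chief factor of $W$ with $M\le P'$, and let $W_0$ be its
centralizer in $W$. Choose $f\in P\setminus P'$ with minimal support. Let
$u\in\supp(f)$ and $g\in W_{(u)}$. The commutator of $f$ and $g$ lies in $P$ and is
supported in $\supp(f)\setminus\{u\}$, so it lies in $P'$. Hence $W_{(u)}$
centralizes $fP'$. Being normal, it also centralizes the conjugates of $fP'$, and
these generate $P/P'$. Thus $W_{(u)}\le W_0$ for all $u\in\supp(f)$.

Suppose that $W_0\neq W$. Then any two vertices of $\supp(f)$ are linked. Since
$f\notin M$, the support meets both sides of $e$. Therefore $\supp(f)\subseteq Z$
and $f\in M$, a contradiction. So all chief factors of $W/M$ are central, which
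proves the claim.

Each Sylow subgroup of $W/M$ is the image of a Sylow subgroup of $W$, and the
latter embeds in a power of a Sylow subgroup of $H$. So $W/M$ has class at most
$\kappa$. The $i$-th factor of its lower central series is an abelian group with at
most $n^i$ generators and exponent dividing $|H|$. Together with
$|W[Z]|\le|H|^{|Z|}$, this gives the bound. \qed
\end{proof}

In a loop group, translation invariance leaves room for only few links.

\begin{lemma}\label{lem:links}
Let $c$ be a configuration and $e$ an edge. There are only $O(n^3)$ pairs of
vertices at distance at most $2\rho$ that are separated by $e$ and linked in
$\Lambda_c$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_c$. Let $C$ be the component of $c$ and $U\le F$ its
stabilizer. If $(p,u),(p,u')\in C$, then $u'u^{-1}\in U$. Hence $U$ has at most
$|Q|$ orbits on the shadow of $C$. For $g\in U$, choose a walk $\gamma$ from $c$ to
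$gc$. Then $f\mapsto[\gamma](gf)[\gamma]^{-1}$ is an automorphism of $\Lambda$ that
maps $\Lambda_{(u)}$ onto $\Lambda_{(gu)}$ for all $u$.

A \emph{block} is a set of the form $\{u\in F\mid\Lambda_{(u)}\le N\}$, where $N$ is
a proper normal subgroup of $\Lambda$. It is contained in the support of each
$f\in\Lambda\setminus N$, so it is a finite subset of the shadow. By the previous
paragraph, $U$ permutes the blocks. Since $|\Lambda/\Lambda_{(u)}|\le|H|$, each
vertex $u$ is in at most $k=2^{|H|}$ blocks.

Let $J$ be a block and $u\in F$. Every $g\in U$ with $gu\in J$ yields a block
$g^{-1}J$ that contains $u$. Different $g$ yield different blocks, because a
non-trivial element of $F$ cannot preserve a non-empty finite set. So $J$ has at
most $k$ points in each orbit of $U$, and $|J|\le k|Q|$.

Linked vertices lie in a common block. Hence each vertex is linked with at most
$k^2|Q|$ vertices, and the linked pairs form at most $k^2|Q|^2$ orbits under $U$. As
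$F$ acts freely on the edges, a pair at distance at most $2\rho$ has at most $2\rho$
translates that are separated by $e$. This gives at most $2\rho k^2|Q|^2$ pairs.
\qed
\end{proof}

\begin{proposition}\label{prop:size}
Let $c$ lie over $v$, let $e$ be an edge at $v$, and let $W=\Lambda_c^{2\rho+3}$.
Then $|\Sigma_e(W)|\le2^{n^{O(1)}}$.
\end{proposition}
\begin{proof}
We first show that $\Sigma_e(W)$ is generated by $n$ elements. Consider the part of
the component of $c$ that can be reached from $c$ over $B_{2\rho+3}(v)$, as an
undirected graph. At most $|E|$ of its arcs cross $e$, and deleting them splits the
graph into connected pieces. Choose a spanning tree that contains a spanning tree
of each piece. The group $W$ is generated by the effects of the fundamental cycles
at $c$. For an arc that does not cross $e$, this effect is conjugate to the effect
of a closed walk in one piece. It is therefore supported on one side of $e$ and
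trivial in $\Sigma_e(W)$.

By Lemma~\ref{lem:chief}, it remains to show $|Z|=O(n^3)$. Let $u$ and $u'$ be
linked in $W$ and separated by $e$. Suppose that $\dist(u,v)>\rho$. Let $Y$ consist
of $v$ and the side of $e$ that contains $u'$. This subtree can only be left at
$v$. By Lemma~\ref{lem:trunc}, for each $f\in W$ there is an $f'\in W$ with
$f'(u')=f(u')$ and $f'(u)=1$. Thus $W=W_{(u)}W_{(u')}$, a contradiction. By
symmetry, both $u$ and $u'$ are in $B_\rho(v)$.

Lemma~\ref{lem:trunc} for $Y=B_\rho(v)$ shows that $W$ and $\Lambda_c$ have the same
restriction to $B_\rho(v)$. So $u$ and $u'$ are linked in $\Lambda_c$, and
Lemma~\ref{lem:links} applies. \qed
\end{proof}

\subsection{Tree automata for loop groups}

A \emph{labeled tree} is a finite subtree containing $1$ whose vertices carry
labels from a finite alphabet. We present a nondeterministic tree automaton by a
finite set of states and a set of \emph{tiles}. A tile specifies a label, a state
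or a blank for each direction, and the direction of the parent (or that the
vertex is the root). An accepting run puts states on the edges of the tree such
that every vertex matches a tile, where blanks stand for absent edges. Emptiness
is decidable in time polynomial in the number of tiles, and inclusion is
decidable~\cite{TATA}. We identify a tree labeled by $H$ with the element of $K$
obtained by extending it by $1$.

Fix $q\in Q$. Let $c=(q,1)$ and $\Lambda=\Lambda_c$, and let $\Omega$ be the shadow
of the component of $c$. We first choose generators of $\Lambda$ with small
supports.

Whenever the component of $(p,1)$ has a configuration over $d\in D$, fix a path
$\theta_{p,d}$ in this component from $(p,1)$ to such a configuration. By
Lemma~\ref{lem:trunc} for $Y=\{1,d\}$, we can choose it over $B_{\rho+1}(1)$. For
$v\in\Omega$ we define a walk $\tau_v$ from $c$ to a configuration $c_v$ over $v$.
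The walk $\tau_1$ is empty. If $c_v=(p,v)$ and $vd\in\Omega$ is a child of $v$, then
$\tau_{vd}$ is $\tau_v$ followed by the translate $v\theta_{p,d}$. Define the
subgroups
\[ G_v=[\tau_v]\,\Lambda_{c_v}^{\rho+1}\,[\tau_v]^{-1}\qquad\text{and}\qquad
   W_v=[\tau_v]\,\Lambda_{c_v}^{2\rho+3}\,[\tau_v]^{-1} \]
of $\Lambda$. They are supported in $B_{\rho+1}(v)$ and $B_{2\rho+3}(v)$,
respectively.

\begin{lemma}\label{lem:gen}
The groups $G_w$, $w\in\Omega$, generate $\Lambda$. If $\dist(w,v)\le\rho+2$, then
$G_w\le W_v$.
\end{lemma}
\begin{proof}
For every configuration $c'$ of the component, say over $w$, Lemma~\ref{lem:trunc}
gives a walk $\beta_{c'}$ from $c_w$ to $c'$ over $B_\rho(w)$. We take $\beta_c$ to
be empty. Then $\Lambda$ is generated by the effects of the walks
$\tau_w\beta_{c'}\,\alpha\,\beta_{c''}^{-1}\tau_{w'}^{-1}$, where $\alpha$ is an arc
from $c'$ over $w$ to $c''$ over $w'$. Such an effect is in $G_w$ if $w'$ is $w$ or
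a child of $w$, and in $G_{w'}$ otherwise.

For the second statement, cancel the common prefix in $\tau_v^{-1}\tau_w$. The
remaining walk stays within distance $\rho+1$ of the geodesic from $v$ to $w$. So
it stays over $B_{2\rho+3}(v)$, and so do the closed walks that define $G_w$. \qed
\end{proof}

For $v\in\Omega\setminus\{1\}$, let $e_v$ be the edge from $v$ to its parent and put
$\Sigma_v=\Sigma_{e_v}(W_v)$. Conjugation preserves supports, so
$|\Sigma_v|\le2^{n^{O(1)}}$ by Proposition~\ref{prop:size}. Let $\Sigma_1$ be
trivial. For $f\in G_w$, let $\sigma_{v,w}(f)\in\Sigma_v$ be the class of $f$ if
$v\ne1$ and $\dist(w,v)\le\rho+2$, and let it be $1$ otherwise. Note that for
$v\neq1$ and $\dist(w,v)>\rho+2$, the element $f$ is supported on one side of $e_v$.

Below, $v'$ ranges over the children of $v$ in $\Omega$. Let
\[ R_v\le\Sigma_v\times H\times\prod_{v'}\Sigma_{v'} \]
be generated by all tuples $(\sigma_{v,w}(f),f(v),(\sigma_{v',w}(f))_{v'})$ with
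$w\in\Omega$ and $f\in G_w$. Only vertices $w$ with $\dist(w,v)\le\rho+3$ contribute.

\begin{lemma}\label{lem:glue}
An element $f\in K$ belongs to $\Lambda$ if and only if $\supp(f)\subseteq\Omega$
and there are $s_v\in\Sigma_v$ ($v\in\Omega$), almost all trivial, such that
$(s_v,f(v),(s_{v'})_{v'})\in R_v$ for all $v\in\Omega$.
\end{lemma}
\begin{proof}
The elements $f$ that satisfy the condition form a group. It contains each $G_w$,
as witnessed by $s_v=\sigma_{v,w}(f)$. By Lemma~\ref{lem:gen} it contains $\Lambda$.

Conversely, let $f$ and $(s_v)$ be given. Let
$\hat\sigma_v\colon\Lambda\to\Sigma_{e_v}(\Lambda)$ be the quotient map, which we take
to be trivial for $v=1$. The inclusion $W_v\le\Lambda$ induces a homomorphism
$\Sigma_v\to\Sigma_{e_v}(\Lambda)$. It sends $\sigma_{v,w}(g)$ to $\hat\sigma_v(g)$
for all $w$ and $g\in G_w$. Let $\hat s_v$ be the image of $s_v$. By the definition
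of $R_v$, there is an $f_v\in\Lambda$ with
\[ f_v(v)=f(v),\qquad\hat\sigma_v(f_v)=\hat s_v,\qquad
   \hat\sigma_{v'}(f_v)=\hat s_{v'}\ \text{ for all }v'. \]

We construct $g_v\in\Lambda$ that agrees with $f$ on $T_v$ and satisfies
$\hat\sigma_v(g_v)=\hat s_v$. If $f$ and the $s_u$ are trivial throughout $T_v$, take
$g_v=1$. Only finitely many $v$ remain, and we treat children before parents. The
element $f_v^{-1}g_{v'}$ is trivial in $\Sigma_{e_{v'}}(\Lambda)$. By
\eqref{eq:split}, its restriction $k_{v'}$ to $T_{v'}$ is in $\Lambda$. Put
$g_v=f_v\prod_{v'}k_{v'}$. This element agrees with $f$ at $v$ and on every
$T_{v'}$, and both vanish outside $\Omega$. Since the $k_{v'}$ are supported in
$T_v$, we have $\hat\sigma_v(g_v)=\hat s_v$. Finally, $f=g_1\in\Lambda$. \qed
\end{proof}

\begin{proposition}\label{prop:loop}
In time $2^{n^{O(1)}}$ one can construct a tree automaton $\mathcal B_q$ such that
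the accepted trees lie in $\Omega$ and represent exactly the elements of
$\Lambda_{(q,1)}$. If $F=\Z$, then its tiles have descriptions of polynomial size and
can be recognized in polynomial space.
\end{proposition}
\begin{proof}
Let $\ell=3\rho+5$. For $v\in\Omega$, let $u$ be the ancestor of $v$ at distance
$\min(\dist(1,v),\ell)$. The \emph{type} of $v$ consists of the state of $c_u$ and
the reduced word for $u^{-1}v$. There are $2^{O(n)}$ types. The type of $v$
determines which children of $v$ are in $\Omega$, and it determines their types.

The groups $\Sigma_v$ and $R_v$ are defined in terms of $W_v$, the $W_{v'}$, and the
$G_w$ with $\dist(w,v)\le\rho+3$. All these vertices $w$ are in $T_u$, and all these
groups are supported in $B_{2\rho+4}(v)$. The walk $\tau_u$ is empty or keeps
distance at least $\ell-\rho=2\rho+5$ from $v$. So conjugation by $[\tau_u]$ does not
affect the groups. Consequently, after translation by $v^{-1}$, the groups
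$\Sigma_v$ and $R_v$ depend only on the type of $v$.

The automaton $\mathcal B_q$ puts on the edge $e_v$ the type of $v$ and an element
$s_v\in\Sigma_v$. Its tiles check the types and the condition of
Lemma~\ref{lem:glue}, where $s_{v'}=1$ for a child $v'\in\Omega$ that is absent from
the tree. Children outside $\Omega$ must be absent. Correctness follows from
Lemma~\ref{lem:glue}.

The balls involved have $2^{O(n)}$ vertices. Hence the $G_w$ and $W_v$ are
permutation groups of degree $2^{O(n)}$, and generators can be read off from
spanning trees. Membership in a permutation group that is given by generators is
decidable in polynomial time~\cite{FHL80}. By \eqref{eq:split}, we can thus test
equality in $\Sigma_v$ in time $2^{O(n)}$. As $|\Sigma_v|\le2^{n^{O(1)}}$, we can list
$\Sigma_v$ and $R_v$ for all types in time $2^{n^{O(1)}}$.

If $F=\Z$, then the balls have $O(n)$ vertices. We name an element of $\Sigma_v$ by
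its lexicographically least representative in $W_v$. Membership in $W_v$ and in
$R_v$ can be tested in polynomial space by guessing a product of generators one
factor at a time. \qed
\end{proof}

\subsection{Tree automata for rational subsets}

We represent $(f,g)\in H\wr F$ by any labeled tree that contains $\supp(f)$ and $g$,
carries the values of $f$, and has a mark at $g$ only.

\begin{proposition}\label{prop:regular}
In time $2^{n^{O(1)}}$ one can construct a tree automaton $\mathcal B$ such that
$(f,g)\in L(A)$ if and only if $\mathcal B$ accepts a tree that represents $(f,g)$.
If $F=\Z$, then its tiles have descriptions of polynomial size and can be
recognized in polynomial space.
\end{proposition}
\begin{proof}
A \emph{move} is an arc, or the translate by some $v\in F$ of an accepting run of
some $\mathcal B_q$. In the second case, its source and target are $(q,v)$, and its
effect is the translated element of the loop group. The \emph{territory} of a move
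is the finite subtree that it occupies. By Lemma~\ref{lem:decomp} and
Proposition~\ref{prop:loop}, we have $(f,g)\in L(A)$ if and only if there is a
sequence of consecutive moves from $(q_0,1)$ to $(q_f,g)$ with total effect $f$. In
this case there is such a sequence in which each vertex lies in at most $3|Q|$
territories: at most $2|Q|$ of arcs and at most $|Q|$ of closed walks.

A move can be cut into \emph{pieces}, one for each vertex of its territory. For an
arc there are one or two pieces; in the latter case the transition serves as the
state of the edge between them. For a run of $\mathcal B_q$ the pieces are its
tiles. We make the state sets disjoint, and record in each state the orientation
of its edge away from the source of the move. Each piece has a label in $H$, and
it records the state of the source or target if that lies over its vertex. A piece
has at most one incoming edge. So in a finite subtree covered by matching pieces,
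exactly one piece has no incoming edge, and the pieces describe a move.

The automaton $\mathcal B$ guesses a list of at most $3|Q|$ pieces at each vertex
$v$. Its states are lists of states of pieces. It checks the following at $v$.
\begin{enumerate}[label=(\alph*)]
\item For each direction, the pieces that use the edge in this direction carry,
in order, the states listed on that edge. No piece uses an absent edge.
\item The product of the labels of the pieces is $f(v)$.
\item Go through the list. For each piece, write $\mathrm{out}_p$ if its move has
source $(p,v)$, and then $\mathrm{in}_{p'}$ if its move has target $(p',v)$. Prefix
$\mathrm{in}_{q_0}$ if $v=1$, and append $\mathrm{out}_{q_f}$ if $v$ is marked. The
resulting word is in $\{\mathrm{in}_p\,\mathrm{out}_p\mid p\in Q\}^*$.
\end{enumerate}
A sequence of moves as above yields an accepting run, if we list the pieces in
temporal order.

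Conversely, consider an accepting run. By (a), the pieces glue together to moves.
As $F$ is a tree, each move has at most one piece at each vertex. So the list at
$v$ linearly orders the moves whose territory contains $v$. We claim that all these
orders are restrictions of one linear order. Add the vertices one at a time, each
adjacent to an earlier one. The moves at the new vertex that were met before are
those that use the connecting edge, and by (a) their old and new orders agree.
Two linear orders that agree on the intersection of their domains have a common
extension. This proves the claim.

Add a first dummy move with target $(q_0,1)$ and a last dummy move with source
$(q_f,g)$. By (c), every move but the last is paired with a later move whose
source is its target, and every move but the first is paired in this way with
exactly one earlier move. Hence the moves are consecutive in our linear order. By
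(b), their total effect is $f$.

There are $2^{n^{O(1)}}$ pieces and therefore $2^{n^{O(1)}}$ lists. The remaining
statements follow from Proposition~\ref{prop:loop}. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
Let $H$ be finite and $V$ finitely generated and virtually free. The rational
subset membership problem for $H\wr V$ is in $\EXPTIME$. It is in $\PSPACE$ if $V$
is infinite and virtually cyclic.
\end{theorem}
\begin{proof}
If $F$ is a free subgroup of index $m$ in $V$, then $H^m\wr F$ has finite index in
$H\wr V$. By Lemma~\ref{lem:index} we may thus assume $V=F$. We test whether
$\mathcal B$ accepts a tree in which all labels are $1$ and the root is marked.
This is an emptiness test for a tree automaton of exponential size. For $F=\Z$ the
tree is an interval. We guess the tiles one after another, going outwards from the
root, and apply Savitch's theorem. \qed
\end{proof}

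\begin{corollary}
For $H$ and $V$ as in Theorem~\ref{thm:upper}, inclusion and equality of rational
subsets of $H\wr V$ are decidable.
\end{corollary}
\begin{proof}
By applying Lemma~\ref{lem:index} in each coset, we may again assume $V=F$. Compute
the states from which $\mathcal B$ accepts an unmarked subtree with trivial labels.
With these, we obtain a tree automaton for the smallest representations of the
elements of $L(A)$. Now use that inclusion is decidable for tree automata. \qed
\end{proof}

\section{Lower bounds and undecidability}

In this section, $H$ is a non-trivial group with a finite generating set
$S=S^{-1}$.

\subsection{Horn programs}

A \emph{term} is a word over $S$, variables, and inverses of variables. An
\emph{atom} has the form $P(t_1,\ldots,t_k)$, where $P$ is a predicate symbol and
the $t_i$ are terms. A \emph{Horn program} over $H$ is a finite set of rules
\[ \alpha_0\leftarrow\alpha_1,\ldots,\alpha_m\qquad(m\ge0), \]
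where the \emph{head} $\alpha_0$ and the \emph{premises} $\alpha_1,\ldots,\alpha_m$
are atoms. An instance of a rule is obtained by substituting elements of $H$ for
the variables and evaluating the terms in $H$. The \emph{derivable} facts form the
smallest set that is closed under all instances. The program \emph{succeeds} if a
distinguished fact $\Goal$ without arguments is derivable. It is \emph{linear} if
$m\le1$ in all rules.

\begin{lemma}\label{lem:terms}
From terms $t_1,\ldots,t_k$ one can compute in polynomial time a number $l$ and an
automaton for a set $\Theta\subseteq H^{k+l}$ with the following property: we have
$(h_1,\ldots,h_k,1,\ldots,1)\in\Theta$ if and only if some substitution gives each
$t_i$ the value $h_i$.
\end{lemma}
\begin{proof}
Besides $1,\ldots,k$, we use one auxiliary coordinate for each variable $x$ and one
for each occurrence $o$ of a variable or its inverse. For a set $J$ of coordinates,
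let $\Delta(J)$ be the diagonal copy of $H$ on $J$. It is generated as a monoid by
the diagonal copies of the elements of $S$.

The set $\Theta$ is the following product. Read each $t_i$ from left to right. For a
letter $s\in S$ take the element with $s$ in coordinate $i$, and for an occurrence
$o$ take $\Delta(\{i,o\})$. Afterwards, for each variable $x$, take
\[ \Delta(\{x\}\cup O_x^-)\;\Delta(\{x\}\cup O_x^+), \]
where $O_x^{\pm}$ is the set of occurrences of $x^{\pm1}$. Suppose that $y$ and $y'$
are chosen in these two factors. The auxiliary coordinates belonging to $x$ become
trivial exactly if $y'=y^{-1}$ and $y^{\pm1}$ was chosen at each occurrence of
$x^{\pm1}$. \qed
\end{proof}

\begin{proposition}\label{prop:horn}
Success of Horn programs over $H$ reduces in polynomial time to rational subset
membership in $H\wr F_2$. Success of linear Horn programs reduces in polynomial
time to rational subset membership in $H\wr\Z$.
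\end{proposition}
\begin{proof}
Pad all atoms with the empty term, so that all predicates have the same arity $k$.
Let $F$ be free on letters $t_{r,j}$, one for the $j$-th premise of each rule $r$. By
\eqref{eq:embed} we may work in $H^{k+l}\wr F$, where $l$ is large enough for the
applications of Lemma~\ref{lem:terms} below. Thus each vertex has $k$
\emph{argument registers} and $l$ \emph{auxiliary registers}.

For a rule $r$, apply Lemma~\ref{lem:terms} to the inverses of the terms in the
head, together with the terms in the premises. Place the coordinates of the head
in the argument registers at $1$, those of the $j$-th premise in the argument
registers at $t_{r,j}$, and the auxiliary coordinates in the auxiliary registers at
$1$. We obtain an automaton for a set $\Theta_r\subseteq(H^{k+l})^{(F)}$, none of
whose labels moves the cursor.

Our automaton has states $\mathrm{call}_P$ and $\mathrm{ret}_P$ for each predicate
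$P$. For a rule $r$ with head predicate $P$ and premise predicates $P_1,\ldots,P_m$,
it has states $(r,0),\ldots,(r,m)$ and the connections
\[ \mathrm{call}_P\xrightarrow{\Theta_r}(r,0),\quad
   (r,j-1)\xrightarrow{t_{r,j}}\mathrm{call}_{P_j},\quad
   \mathrm{ret}_{P_j}\xrightarrow{t_{r,j}^{-1}}(r,j),\quad
   (r,m)\xrightarrow{1}\mathrm{ret}_P. \]
The first of these is a fresh copy of the automaton for $\Theta_r$. The initial state
is $\mathrm{call}_{\Goal}$, and the final state is $\mathrm{ret}_{\Goal}$.

Consider an accepting path whose cursor returns to $1$, and let $w$ be its word of
letters $t_{r,j}^{\pm1}$. Call a word \emph{balanced} if it can be erased by deleting
factors $t_{r,j}t_{r,j}^{-1}$. We claim that $w$ is balanced. Otherwise, delete such
factors as long as possible. The remaining word is non-empty and trivial in $F$,
so $w$ has a factor $t_{r,j}^{-1}w't_{r,j}$ with $w'$ balanced. After
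$t_{r,j}^{-1}$, the automaton is in state $(r,j)$. From a state $(r,i)$, the only
positive letter that can come next is $t_{r,i+1}$, and the matching letter
$t_{r,i+1}^{-1}$ leads to $(r,i+1)$. So a positive letter following $w'$ is
$t_{r,j'}$ with $j'>j$, a contradiction.

Hence these paths are exactly the depth-first traversals of finite trees of rules,
in which each premise is continued by a rule with the same predicate in its head,
and the root has head predicate $\Goal$. Different nodes sit at different vertices
of $F$. A node with rule $r$ at the vertex $v$ applies an element of $\Theta_r$,
translated by $v$. The auxiliary registers at $v$ are changed only by this node.
The argument registers at $v$ are changed by its parent and then by the node
itself. So all registers end up trivial if and only if each node chooses an
instance of its rule, the head of this instance equals the corresponding premise
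of the parent, and the head at the root is $\Goal(1,\ldots,1)$. Thus the automaton
accepts $1$ if and only if the program succeeds.

For a linear program, use a single generator $t$ of $\Z$ for all $t_{r,1}$ and omit
the returns. After a rule without premises, enter a final state with a loop
labeled $t^{-1}$. The nodes of a derivation now sit at $1,t,t^2,\ldots$, and the
argument about the registers is unchanged. \qed
\end{proof}

\subsection{Finite groups}

\begin{theorem}\label{thm:finite}
Let $H$ be a non-trivial finite group and $V$ a finitely generated infinite
virtually free group.
\begin{enumerate}[label=(\roman*)]
\item If $V$ is not virtually cyclic, then the rational subset membership problem
and the submonoid membership problem for $H\wr V$ are $\EXPTIME$-complete.
\item If $V$ is virtually cyclic, then the rational subset membership problem for
$H\wr V$ is $\PSPACE$-complete.
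\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are in Theorem~\ref{thm:upper}. The group $V$ contains $F_2$ in case
(i) and $\Z$ in case (ii). By Propositions~\ref{prop:submonoid} and~\ref{prop:horn},
it suffices to show that success is $\EXPTIME$-hard for Horn programs and
$\PSPACE$-hard for linear ones. This is the classical lower bound for Datalog,
see~\cite{DEGV01}; we recall the argument.

Consider an alternating Turing machine with a binary tape of polynomial length
$m$. Such machines accept exactly the languages in $\EXPTIME$~\cite{CKS81}. Fix
$h\in S\setminus\{1\}$ and represent the bit $b$ by $h^b$. For each state $q$ and head
position $i$ we use an $m$-ary predicate $P_{q,i}$. For each bit $b$, the atom
\[ P_{q,i}(x_1,\ldots,x_{i-1},h^b,x_{i+1},\ldots,x_m) \]
is the head of one rule per successor configuration if $q$ is existential, of one
rule with all successors as premises if $q$ is universal, and of a rule without
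premises if $q$ is accepting. A last rule derives $\Goal$ from the initial
configuration. The program succeeds if and only if the machine accepts. For a
deterministic machine it is linear. \qed
\end{proof}

\subsection{Infinite torsion groups}

Let $H$ now be an infinite finitely generated torsion group. We write
$[z,g]=z^{-1}g^{-1}zg$, and we will use the following standard properties of
just-infinite quotients.

\begin{lemma}\label{lem:ji}
Every normal subgroup of infinite index in $H$ is contained in a normal subgroup
$R$ of infinite index with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $y_1,\ldots,y_m\notin R$, then there is an $x\notin R$ that lies in the
normal closure of each $y_i$.
\item Every non-trivial conjugacy class of $H/R$ is infinite.
\end{enumerate}
\end{lemma}
\begin{proof}
Subgroups of finite index are finitely generated. So Zorn's lemma gives an $R$ that
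is maximal among the normal subgroups of infinite index. Let $N_1,N_2$ be
non-trivial normal subgroups of $H/R$. Their intersection has finite index, so it
is an infinite finitely generated torsion group and hence not abelian. Thus
$[N_1,N_2]\ne1$. Since the commutator subgroup of two normal subgroups of $H$ lies
in both, (i) follows by induction on $m$. A finite conjugacy class in $H/R$
generates a normal subgroup whose centralizer is normal of finite index. So this
subgroup is trivial, which gives (ii). \qed
\end{proof}

For a normal subgroup $R$ and $z,g\in H$, let $\|g\|_{z,R}$ be the least length of a
word $w$ over $S$ with $[z,gw]\in R$. This is the distance between $g^{-1}zg$ and
$z$ in the connected graph on the conjugacy class of $z$ in $H/R$, whose edges are
given by conjugation with elements of $S$. Multiplying $g$ on the right by $s\in S$
changes $\|g\|_{z,R}$ by at most one. If $\|g\|_{z,R}>0$, then some $s$ decreases it.
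We call $s_1,s_2,\ldots\in S$ a \emph{ray from $g$} if
$\|gs_1\cdots s_i\|_{z,R}=\|g\|_{z,R}+i$ for all $i$. If the class of $z$ in $H/R$ is
infinite, then there is a ray from $1$ by K\"onig's lemma.

A \emph{2-counter machine} $\mathcal C$ has finitely many states and transitions. A
transition increments a counter, decrements a positive counter, or tests a counter
for zero. The machine \emph{halts} from a configuration if it can reach its final
state $p_f$. It is undecidable whether a given machine halts from $(p_0,0,0)$,
where $p_0$ is the initial state~\cite{Min67}.

From $\mathcal C$ we construct a Horn program. The letters $x,y,z,g,h$ are variables,
and $s$ ranges over $S$. For readability, the arguments $x$ and $z$ are sometimes
written as subscripts. The first rules describe a normal subgroup and normal
closures modulo this subgroup:
\begin{gather}
\Nul(1)\leftarrow{},\qquad\Nul(yz^{-1})\leftarrow\Nul(y),\Nul(z),\qquad
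\Nul(g^{-1}yg)\leftarrow\Nul(y),\label{r:N}\\
\Cl(x,y)\leftarrow\Nul(x),\qquad\Cl(xg^{-1}y^{\pm1}g,y)\leftarrow\Cl(x,y).\label{r:C}
\end{gather}
The next rules compare distances, in the manner of the stage comparison theorem
for inductive definitions~\cite{Mos74}:
\begin{equation}\label{r:Le}
\begin{gathered}
\Le_{x,z}(g,h)\leftarrow\Nul([z,g]),\qquad\Le_{x,z}(g,h)\leftarrow\Lt_{x,z}(gs,h),\\
\Lt_{x,z}(g,h)\leftarrow\Cl(x,[z,h]),\ \bigl(\Le_{x,z}(g,hs)\bigr)_{s\in S}.
\end{gathered}
\end{equation}
The machine is simulated by the rule $\Run^{p_f}_{x,z}(g,h)\leftarrow{}$ and, for
each transition from $p$ to $q$ that acts on the first counter, by
\begin{equation}\label{r:Run}
\begin{aligned}
\Run^p_{x,z}(g,h)&\leftarrow\Lt_{x,z}(g,gs),\ \Run^q_{x,z}(gs,h)&&\text{(increment)},\\
\Run^p_{x,z}(g,h)&\leftarrow\Lt_{x,z}(gs,g),\ \Run^q_{x,z}(gs,h)&&\text{(decrement)},\\
\Run^p_{x,z}(1,h)&\leftarrow\Run^q_{x,z}(1,h)&&\text{(zero test)}.
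\end{aligned}
\end{equation}
The second counter is treated symmetrically. The following rules detect finite
conjugacy classes:
\begin{equation}\label{r:Fin}
\begin{gathered}
\Fin_x(g)\leftarrow\bigl(\Fin^s_x(g)\bigr)_{s\in S},\\
\Fin^s_x(g)\leftarrow\Le_{x,x}(gs,g),\qquad\Fin^s_x(g)\leftarrow\Fin_x(gs).
\end{gathered}
\end{equation}
Finally, we add
\begin{equation}\label{r:Goal}
\Nul(x)\leftarrow\Run^{p_0}_{x,z}(1,1),\qquad\Nul(x)\leftarrow\Fin_x(1),\qquad
\Goal\leftarrow\bigl(\Nul(s)\bigr)_{s\in S}.
\end{equation}

The idea is as follows. The fact $\Cl(x,y)$ replaces the unavailable test $y\ne1$: it
shows that $y$ is non-trivial provided that $x$ is. A simulation based on such facts
therefore only proves that $\mathcal C$ halts or $x$ is trivial. The predicate $\Nul$
collects the elements $x$ for which a simulation goes through. If $\mathcal C$ halts,
they generate a normal subgroup of finite index, and the rules \eqref{r:Fin}
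remove the finite quotient that is left.

\begin{lemma}\label{lem:main}
The program succeeds if and only if $\mathcal C$ halts from $(p_0,0,0)$.
\end{lemma}
\begin{proof}
Assume first that $\mathcal C$ does not halt. Apply Lemma~\ref{lem:ji} to the trivial
subgroup to obtain $R$. We give an interpretation of the predicates that satisfies
all rules and makes $\Goal$ false.

Let $\Nul(y)$ mean $y\in R$, and let $\Cl(x,y)$ mean that $y\in R$ implies $x\in R$.
All facts with first subscript $x\in R$ are true. For $x\notin R$ we write
$\|\cdot\|=\|\cdot\|_{z,R}$, where $z=x$ in the last item, and define:
\begin{itemize}
\item $\Le_{x,z}(g,h)$ means $\|g\|\le\|h\|$, and $\Lt_{x,z}(g,h)$ means $\|g\|<\|h\|$.
\item $\Run^p_{x,z}(g,h)$ means that $\mathcal C$ halts from $(p,\|g\|,\|h\|)$.
\item $\Fin_x(g)$ means that there is no ray from $g$, and $\Fin^s_x(g)$ means that no
ray from $g$ starts with $s$.
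\end{itemize}
The rules \eqref{r:N} and \eqref{r:C} clearly hold. For the others, except the rule
for $\Goal$, we only have to consider $x\notin R$. The two rules for $\Le$ hold
because $[z,g]\in R$ gives $\|g\|=0$, and $\|g\|\le\|gs\|+1$. In the rule for $\Lt$,
the first premise gives $\|h\|>0$. So $\|g\|\le\|hs\|=\|h\|-1$ for some $s$. In
\eqref{r:Run}, the premises with $\Lt$ force $\|gs\|=\|g\|+1$ and $\|gs\|=\|g\|-1$,
respectively, so these rules hold too. The rules \eqref{r:Fin} hold by the definition
of a ray. In \eqref{r:Goal}, the premise $\Run^{p_0}_{x,z}(1,1)$ is false since
$\mathcal C$ does not halt, and $\Fin_x(1)$ is false by Lemma~\ref{lem:ji}(ii).
Finally, $S\not\subseteq R$. Hence $\Goal$ is not derivable.

Now assume that $\mathcal C$ halts. Let $N$ be the set of all $y$ such that $\Nul(y)$
is derivable. It is a normal subgroup by \eqref{r:N}, and we have to show $N=H$. By
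\eqref{r:C}, the fact $\Cl(x,y)$ is derivable whenever $xN$ is in the normal closure
of $yN$ in $H/N$.

\medskip\noindent
\emph{Claim.} Let $\|g\|_{z,N}\le k$. If $\Cl(x,[z,hw])$ is derivable for all words $w$
over $S$ of length less than $k$, then $\Le_{x,z}(g,h)$ is derivable. If this holds
for all $w$ of length at most $k$, then $\Lt_{x,z}(g,h)$ is derivable.

\medskip\noindent
\emph{Proof of the claim.} We use induction on $k$. If $\|g\|_{z,N}=0$, then the first
rule in \eqref{r:Le} yields the first statement. Otherwise
$\|gs\|_{z,N}\le k-1$ for some $s$. Then the second statement for $k-1$ gives
$\Lt_{x,z}(gs,h)$ and hence $\Le_{x,z}(g,h)$. The second statement for $k$ follows by
applying the first one to $hs$ for each $s\in S$.

\medskip
Suppose that $N$ has infinite index. Choose $R\ge N$ by Lemma~\ref{lem:ji}, an element
$z\notin R$, and a ray $s_1,s_2,\ldots$ from $1$ with respect to $z$ and $R$. For
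$g_i=s_1\cdots s_i$ we have $\|g_i\|_{z,R}=i$ and $\|g_i\|_{z,N}\le i$. Let $m\ge1$
bound the counter values in a halting computation. By Lemma~\ref{lem:ji}(i), there is
an $x\notin R$ in the normal closure of every $[z,u]\notin R$ where $u$ is a word of
length at most $2m$. Let $i<m$, and let $w$ have length at most $i$. Then
$[z,g_{i+1}w]\notin R$, so $\Cl(x,[z,g_{i+1}w])$ is derivable. By the claim,
$\Lt_{x,z}(g_i,g_{i+1})$ is derivable. We can now follow the halting computation
backwards with the rules \eqref{r:Run}, representing the counter value $i$ by $g_i$.
This derives $\Run^{p_0}_{x,z}(1,1)$. Hence $x\in N\le R$, a contradiction.

So $H/N$ is finite. Suppose that it is non-trivial. Choose $x\notin N$ such that $xN$
lies in a minimal normal subgroup of $H/N$, and write $\|\cdot\|=\|\cdot\|_{x,N}$. Every
element $[x,u]N$ lies in the same minimal normal subgroup. Hence $\Cl(x,[x,u])$ is
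derivable whenever $[x,u]\notin N$. The claim with $k=\|h\|$ shows that
$\Le_{x,x}(g,h)$ is derivable whenever $\|g\|\le\|h\|$. As $\|\cdot\|$ is bounded,
downward induction on $\|g\|$ with the rules \eqref{r:Fin} derives $\Fin_x(g)$ for all
$g$. Hence $x\in N$, again a contradiction. Thus $N=H$, and $\Goal$ is derivable. \qed
\end{proof}

We can now establish the main result of this section.

\begin{theorem}\label{thm:infinite}
Let $H$ be an infinite finitely generated group, and let $G$ be a finitely generated
group that contains $F_2$. Then the submonoid membership problem for $H\wr G$ is
undecidable, and hence so is the rational subset membership problem.
\end{theorem}
\begin{proof}
It suffices to treat the subgroup $H\wr F_2$. If $H$ has an element of infinite order,
then this group contains $\Z\wr\Z$, which has an undecidable submonoid membership
problem~\cite{LSZ15}. If $H$ is a torsion group, then Lemma~\ref{lem:main} shows that
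success of Horn programs over $H$ is undecidable. Now apply
Propositions~\ref{prop:horn} and~\ref{prop:submonoid}. \qed
\end{proof}

A virtually free group that is not virtually cyclic contains $F_2$. So
Theorems~\ref{thm:finite} and~\ref{thm:infinite} prove the three statements from the
introduction.

\section{Open problems}

For infinite virtually free groups $V$, decidability of rational subset membership in
$H\wr V$ is now settled except in one case: $V$ is virtually cyclic and $H$ is an
infinite torsion group. Our proof does not cover this case, because the program of
Lemma~\ref{lem:main} is not linear. By Proposition~\ref{prop:horn}, undecidability
would follow for every $H$ over which success of linear Horn programs is undecidable.

In Theorem~\ref{thm:infinite} the submonoid is part of the input, and we do not know
whether it can always be fixed. Finally, for finite $H$, Theorem~\ref{thm:upper} gives
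upper bounds for submonoid membership in $H\wr\Z$ and for subgroup membership in
$H\wr F_2$, but we have not determined the exact complexity of these two problems.

\end{document}
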